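\documentclass[aps,prd,amssymb,amsmath,eqsecnum,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Shadows of rotating black holes in non-separable plasma environments of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known analytical shadows of rotating black holes in a plasma require a density profile that separates the Hamilton-Jacobi equation. We remove this requirement without expanding in the density. For the Konoplya-Stuchl\'ik-Zhidenko metrics and any stationary, axially symmetric cold plasma, we prove that the shadow of a moving observer lies between two explicit regions. Their edges coincide, and give the known contour, when the plasma is separable. The method extends to non-separable metrics and to toroidal magnetic fields. We find that a density falling faster than $r^{-2}$ shrinks the shadow of a distant observer. In contrast, a disk with density $r^{-h}$, $0<h<2$, seen along an empty polar funnel, enlarges the shadow at every frequency, which no separable plasma can do for an observer in vacuum. For this disk we obtain the long-wavelength radius in closed form. For a distant observer it grows with the wavelength as $\lambda^{(2-h)/2h}$.
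\end{abstract}

\maketitle

\section{Introduction}

Radio waves that pass close to an accreting black hole are refracted by the surrounding plasma as well as bent by gravity. The shadow therefore depends on the observing frequency and on where the plasma is. In hot accretion flows the plasma is concentrated toward the equator, its density falls more slowly than $r^{-2}$, and the polar regions are nearly empty \cite{YN}. It is desirable to have analytical control of the shadow in such a configuration.

The vacuum shadow was computed by Synge \cite{Synge} for the Schwarzschild metric and by Bardeen \cite{Bardeen} for the Kerr metric. In 2015, Perlick, Tsupko and Bisnovatyi-Kogan \cite{PTB} included a spherically symmetric plasma. In 2017, Perlick and Tsupko \cite{PT} identified the plasmas on Kerr spacetime that admit a Carter constant and found their shadows. This was extended to other separable metrics in \cite{BE,BPB,KBG}. Briozzo, Gallo and M\"adler \cite{BGM}, whose work is our starting point, combined it with Grenzebach's treatment of aberration \cite{Gren}. They obtained the contour seen by a moving observer for the metrics of Konoplya, Stuchl\'ik and Zhidenko (KSZ) \cite{KSZ}. More recently, Kobialko and Gal'tsov \cite{KG} have derived series for the size and shape of such contours.

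All these results for rotating black holes assume a plasma frequency of the form
\begin{equation}
\rho^2\omega_p^2=f_r(r)+f_\vartheta(\vartheta),
\label{sep}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\vartheta$ in the Kerr case. This excludes a pure radial power law when $a\neq0$. It also excludes a disk of fixed opening angle, unless its density falls as $\rho^{-2}$. Outside the class \eqref{sep}, circular rays have been characterized analytically \cite{Perlick}, but shadows have been obtained by numerical ray tracing \cite{HDL,ZYGC}, as noted in \cite{PT2}.

In this article we drop condition \eqref{sep}, and we do not assume that the plasma is weak. Our main result, Theorem~\ref{th1}, encloses the shadow between two explicit regions and reduces to the contour of \cite{PT,BGM} in the separable case. It shows that the shrinking of the shadow familiar from earlier examples is a general property of densities steeper than $r^{-2}$, and that it can be reversed for shallower ones. Theorem~\ref{th2} gives the radius of the enlarged shadow in the limit where the plasma dominates. The tools are classical: differential inequalities \cite{Walter} and adiabatic invariance \cite{AKN}. To our knowledge, the results obtained with them are new.

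The paper is arranged as follows. Sec.~\ref{s2} sets up the ray equations, and Sec.~\ref{s3} derives the enclosure. In Sec.~\ref{s4} we apply it to several plasma distributions, and in Sec.~\ref{s5} we treat the funnel. Sec.~\ref{s6} includes the motion of the observer. Sec.~\ref{s7} contains final remarks.

\section{Light rays around rotating black holes}
\label{s2}

\subsection{The metrics and the plasma}

A KSZ metric is specified by a spin parameter $a$ and three functions $R_\Sigma$, $R_M$, $R_B$ of $r$, with $R_\Sigma,R_B\to1$ and $R_M/r\to0$ at infinity. We write
\begin{equation}
A=r^2R_\Sigma+a^2,\qquad \Delta=A-rR_M,\qquad \rho^2=A-a^2\sin^2\vartheta .
\end{equation}
The Kerr metric of mass $m$ has $R_\Sigma=R_B=1$ and $R_M=2m$. We work in $r>r_h$, where $r_h$ is the largest zero of $\Delta$. With $E=-p_t$ and $L=p_\varphi$,
\begin{equation}
\rho^2g^{\mu\nu}p_\mu p_\nu=\frac{\Delta}{R_B^2}\,p_r^2+p_\vartheta^2+T-U,\qquad
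U(r)=\frac{(AE-aL)^2}{\Delta},\qquad
T(\vartheta)=\Big(\frac{L}{\sin\vartheta}-aE\sin\vartheta\Big)^2 .
\end{equation}
Rays in a cold non-magnetized plasma are the trajectories of $H=\frac12(g^{\mu\nu}p_\mu p_\nu+\omega_p^2)$ with $H=0$ \cite{PT}. We let
\begin{equation}
W(r,\vartheta)=\rho^2\omega_p^2
\end{equation}
be any smooth stationary and axially symmetric function. Then $E$ and $L$ are conserved.

\subsection{The ray equations}

Define a radial coordinate $x$ by $dx=R_B\,dr/\sqrt\Delta$. Then $2\rho^2H=p_x^2+p_\vartheta^2-N$, with
\begin{equation}
N=U-T-W .
\end{equation}
We use $\rho^2H$ as the Hamiltonian and follow each ray into the past from the observer at $(r_O,\vartheta_O)$. A dot denotes the derivative with respect to the corresponding parameter $\tau$, and a prime denotes $d/dr$. The equations of motion are
\begin{equation}
\ddot x=\tfrac12\partial_xN,\qquad \ddot\vartheta=\tfrac12\partial_\vartheta N,\qquad \dot x^2+\dot\vartheta^2=N .
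\label{eom}
\end{equation}
In particular,
\begin{equation}
\dot x^2\le N,\qquad \frac{d}{d\tau}\,\dot x^2=\dot r\,\partial_rN .
\label{key}
\end{equation}
The place of the Carter constant is taken by
\begin{equation}
J=\dot\vartheta^2+T+W=U-\dot x^2,\qquad \dot J=\dot r\,\partial_rW .
\label{J}
\end{equation}
The angular gradient of the plasma, however large, does not appear in $\dot J$.

A ray is \emph{dark} if $r\to r_h$ along it, and the shadow is the set of directions of the dark rays, as in \cite{PT,BGM}. A ray is \emph{inward} if $\dot x<0$ at the observer. We denote by $W_O$ and $K$ the values of $W$ and of $\dot\vartheta^2+T$ at the observer.

The standard observer of \cite{BGM} carries the tetrad
\begin{equation}
e_0=\frac{A\partial_t+a\partial_\varphi}{\rho\sqrt\Delta},\qquad
e_1=\frac{\partial_\vartheta}{\rho},\qquad
e_2=-\frac{\partial_\varphi+a\sin^2\vartheta\,\partial_t}{\rho\sin\vartheta},\qquad
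e_3=-\frac{\partial_x}{\rho}.
\end{equation}
Write the past-directed tangent $-p^\mu\partial_\mu$ as $-\alpha e_0+\beta_ie_i$, so that $\alpha^2-|\vec\beta|^2=\omega_p^2$. Projecting on the tetrad gives
\begin{equation}
E=\frac{\sqrt\Delta\,\alpha+a\sin\vartheta\,\beta_2}{\rho},\qquad
L=aE\sin^2\vartheta+\rho\sin\vartheta\,\beta_2,\qquad
K=\rho^2(\beta_1^2+\beta_2^2),
\label{sky}
\end{equation}
evaluated at the observer. The ray is inward when $\beta_3>0$. Any inequality between $E$, $L$ and $K$ thus describes an explicit region of the sky.

\section{Shadow of a black hole in a non-separable plasma}
\label{s3}

\subsection{The general framework}

Since Eqs.~\eqref{eom} cannot be integrated in general, we compare $\dot x^2$ with a $C^1$ function $Z(r)$. Two rules follow from Eq.~\eqref{key}.

\emph{Capture rule. Suppose that $Z\ge0$ on $(r_h,r_O]$, and that $\partial_rN\le Z'$ at the points of this range where $N\ge Z$. If at some instant a ray has $r\le r_O$, $\dot x<0$ and $\dot x^2>Z$, then it is dark.}

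To see this, put $Q=\dot x^2-Z$. While $Q>0$, the velocity $\dot x$ cannot vanish and $N\ge\dot x^2>Z$. Hence $\dot Q=\dot r(\partial_rN-Z')\ge0$. So $Q$ never falls below its initial value, and $\dot x$ stays below a negative constant. The momenta are bounded on compact ranges of $r$, so the ray continues until $r\to r_h$.

\emph{Reflection rule. Suppose that $Z(r_b)=0$ and $Z'(r_b)>0$ for some $r_b>r_h$, that $Z\ge0$ for $r\ge r_b$, and that $\partial_rN\ge Z'$ at the points of this range where $N\ge Z$. If at some instant a ray has $r\ge r_b$, and either $\dot x\ge0$ or $\dot x^2\le Z$, then it remains in $r\ge r_b$.}

Here we put $Q=[\min(\dot x,0)]^2-Z$, which is initially non-positive. At any point with $r\ge r_b$ and $Q>0$ we would have $\dot x<0$ and $N>Z$, and so $\dot Q=\dot r(\partial_rN-Z')\le0$. Therefore $Q\le0$ for as long as $r\ge r_b$. If the ray reaches $r_b$, it follows that $\dot x\ge0$ there. Moreover $N\ge0=Z$ at that point, so $\partial_rN\ge Z'(r_b)>0$ and $\ddot x>0$. The ray cannot cross $r_b$.

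The second rule allows any number of radial turning points. It therefore also controls rays that are reflected and later turn back toward the black hole.

\subsection{The inner and outer shadows}

We associate with the plasma two radial profiles $f_\pm(r)$, defined by
\begin{equation}
f_-'=\min_\vartheta\partial_rW,\qquad f_+'=\max_\vartheta\partial_rW,\qquad f_\pm(r_O)=W_O .
\label{fpm}
\end{equation}
Any other continuous lower and upper bounds for $\partial_rW$ may be used instead. For a profile $f$, let
\begin{equation}
\kappa[f]=\inf_{r_h<r\le r_O}\left[\frac{(AE-aL)^2}{\Delta}-f(r)\right].
\label{kappa}
\end{equation}

\begin{theorem}\label{th1}
Consider a KSZ metric, a smooth stationary and axially symmetric cold plasma, and a ray with data $(E,L,K)$ at the observer.

(i) If the ray is inward and $K<\kappa[f_-]$, it is dark.

(ii) Suppose that
\begin{equation}
(U-f_+)'>0\quad\text{for } r\ge r_O .
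\label{out}
\end{equation}
If the ray is dark, then it is inward and $K\le\kappa[f_+]$.
\end{theorem}

\emph{Proof.} For (i), take $Z=U-f_--\kappa[f_-]$. Then $Z\ge0$ on $(r_h,r_O]$ and $\partial_rN=U'-\partial_rW\le Z'$. At the observer, $\dot x^2=U-W_O-K>Z$. The capture rule applies.

For (ii), put $\Phi=U-f_+$. We have $K\le\Phi(r_O)$, and $\kappa[f_+]<\Phi(r_O)$ by \eqref{out}. Suppose that the ray is not inward, or that $K>\kappa[f_+]$. By Sard's theorem we can choose a regular value $c$ of $\Phi$ with $\kappa[f_+]<c<\Phi(r_O)$, and with $c<K$ in the second case. The function $Z=\Phi-c$ is positive for $r\ge r_O$ and negative somewhere below $r_O$. Its largest zero $r_b$ is simple, and $\partial_rN\ge Z'$ everywhere. At the observer, either $\dot x\ge0$ or $\dot x^2=\Phi(r_O)-K<Z(r_O)$. By the reflection rule the ray is not dark. $\square$

Condition \eqref{out} says that the observer is outside the potential barrier. If $\partial_rW=o(r)$, it holds on the whole sky of a sufficiently distant observer of given velocity and observed frequency, because then $U'=2rE^2[1+o(1)]$ for $r\ge r_O$. When it holds on the whole sky, the theorem reads
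\begin{equation}
\{\beta_3>0,\ K<\kappa[f_-]\}\ \subset\ \text{shadow}\ \subset\ \{\beta_3>0,\ K\le\kappa[f_+]\}.
\label{encl}
\end{equation}

The width of the undecided band is easy to estimate. Let $r_p$ be a radius where $U-f_-$ attains its infimum, or $r_p=r_h$ if there is none. Since $f_-(r)-f_+(r)=\int_r^{r_O}(f_+'-f_-')\,dr$,
\begin{equation}
0\le\kappa[f_+]-\kappa[f_-]\le\int_{r_p}^{r_O}\Big(\max_\vartheta\partial_rW-\min_\vartheta\partial_rW\Big)dr .
\label{gap}
\end{equation}
The width is thus controlled by $\partial_r\partial_\vartheta W$ and not by the size of $W$.

For a separable plasma, $f_\pm=f_r+f_\vartheta(\vartheta_O)$ and the band closes. At an interior minimum in \eqref{kappa}, the edge $K=\kappa[f]$ obeys
\begin{equation}
U(r_p)=K+f(r_p),\qquad U'(r_p)=f'(r_p).
\label{sph}
\end{equation}
These are the spherical-orbit conditions that define the contour in \cite{PT,BGM}, whose Carter constant is $K+f_\vartheta(\vartheta_O)$. In general, the two regions in \eqref{encl} are the shadows of the separable profiles $W=f_\pm(r)$, where $f_+$ may be formally negative. So the known formulas, applied twice, bound the shadow of a non-separable plasma.

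\subsection{Other metrics and magnetized plasma}

The proof used only Eqs.~\eqref{eom} at fixed $E$ and $L$. It did not use the sign of $W$, and $W$ may depend on $E$ and $L$. This gives two extensions.

First, consider any stationary and axially symmetric metric of the form $g_{ab}\,dx^adx^b+\rho^2(dx^2+d\vartheta^2)$, with $x^a=(t,\varphi)$ and the horizon at the lower end of the range of $x$. Metrics in quasi-isotropic coordinates are of this form, whether or not they have a Carter constant. Eqs.~\eqref{eom} hold with $N=-\rho^2(g^{ab}p_ap_b+\omega_p^2)$. Let $n_-(x)\le\partial_xN\le n_+(x)$, with $n_\pm$ continuous. Taking $U=T=0$ and $W=-N$, we find for an inward ray
\begin{equation}
\dot x_O^2>\sup_{x\le x_O}\int_x^{x_O}n_+\,dx\ \Rightarrow\ \text{dark},\qquad
\dot x_O^2<\sup_{x\le x_O}\int_x^{x_O}n_-\,dx\ \Rightarrow\ \text{not dark}.
\end{equation}
The second statement assumes $n_->0$ for $x\ge x_O$.

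Second, consider a plasma in circular motion, with any angular velocity profile, that carries a toroidal magnetic field. The field tensor is proportional to $dr\wedge d\vartheta$, so the homogeneous Maxwell equations and the ideal conductor condition hold identically. In the rest frame of the plasma, the wave frequency $\hat\omega$ and the wave number $k_\parallel$ along the field depend only on $(r,\vartheta,E,L)$. The perpendicular wave number satisfies $\rho^2k_\perp^2=p_x^2+p_\vartheta^2$. Rays are generated by the local dispersion relation \cite{BB}, which for a cold electron plasma is quadratic in $k_\perp^2$ \cite{Stix}. Solving it, and using $\rho^2(\hat\omega^2-k_\parallel^2)=U-T$, we obtain Eqs.~\eqref{eom} for each of the two modes, with
\begin{equation}
W=\rho^2\omega_p^2\left[1+\frac{Y^2(1+n_\parallel^2)\mp Y\sqrt{Y^2(1-n_\parallel^2)^2+4n_\parallel^2(1-X)}}{2(1-X-Y^2)}\right].
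\end{equation}
Here $X=\omega_p^2/\hat\omega^2$, $n_\parallel=k_\parallel/\hat\omega$, and $Y$ is the cyclotron frequency divided by $\hat\omega$. Theorem~\ref{th1} then encloses the shadow of each mode, provided that the branch is real and smooth in the region the rays can reach. This excludes resonances and mode conversion. Eq.~\eqref{sky} still describes the sky if the field vanishes at the observer.

\section{The shadow for different plasma distributions}
\label{s4}

\subsection{The inverse-square threshold}

We return to the non-magnetized plasma in a KSZ metric. The edge of the vacuum shadow is $K=\kappa_0$, with $\kappa_0=\kappa[0]$. If $\partial_rW$ has a fixed sign, one of the profiles $f_\pm$ can be taken to be the constant $W_O$. Theorem~\ref{th1} then gives
\begin{align}
\partial_rW\le0:&\qquad\text{every dark ray is inward and has } K\le\kappa_0-W_O,\label{steep}\\
\partial_rW\ge0:&\qquad\text{every inward ray with } K<\kappa_0-W_O \text{ is dark}.\label{shallow}
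\end{align}
The first line assumes $U'>0$ for $r\ge r_O$.

In case \eqref{steep}, $\omega_p\to0$ at infinity, so $L/E$ and $K/E^2$ label the screen of a distant observer as they do in vacuum. \emph{If $\rho^2\omega_p^2$ does not increase outward, the shadow of a distant observer lies within the vacuum shadow (edge included), at every frequency and inclination.}

In case \eqref{shallow}, suppose that $W_O=0$. The map \eqref{sky} is then the vacuum one. \emph{If $\rho^2\omega_p^2$ does not decrease outward and vanishes at the observer, the shadow contains the vacuum shadow at every frequency.} We show in Sec.~\ref{s5} that the inclusion can be strict.

Such an enlargement is impossible in a separable plasma. There $f_\pm=W(r,\vartheta_O)\ge0$, so $\kappa[f_\pm]\le\kappa_0$. The magnifications found in \cite{PTB,PT,BGM} require an observer immersed in the plasma.

\subsection{Power laws and Gaussian disks}

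Take $R_\Sigma=1$, an equatorial observer, and the pure power law $\omega_p^2=\omega_c^2(m/r)^h$ with $h>0$, which was ray traced in \cite{HDL}. Eq.~\eqref{fpm} gives
\begin{equation}
f_+=\omega_c^2m^hr^{2-h},\qquad f_-=f_++\omega_c^2m^ha^2\,(r^{-h}-r_O^{-h}).
\end{equation}
For $h=3/2$ and $h=3$, the function $f_+$ is profile 2 and profile 4 of \cite{BGM}, introduced there as separable substitutes for these power laws. Under \eqref{out}, their shadows are outer bounds for the true ones.

The enclosure can be narrow even when the plasma is dense. Model A of \cite{ZYGC} is a Kerr black hole with
\begin{equation}
\omega_p^2=\omega_c^2\,\frac{m^2}{r^2}\,g(\vartheta),\qquad g=e^{-(\vartheta-\pi/2)^2/2\xi^2}.
\end{equation}
Here $\partial_rW=-2\omega_c^2m^2a^2r^{-3}g\cos^2\vartheta\le0$, so \eqref{steep} proves the shrinking found numerically in that work. Furthermore $g\cos^2\vartheta\le2\xi^2/e$ and $|a|\le r_h$. By \eqref{gap}, the edge of the shadow lies in the band
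\begin{equation}
\kappa_0-W_O-\frac{2\xi^2}{e}\,\omega_c^2m^2\ \le\ K\ \le\ \kappa_0-W_O .
\end{equation}
One case considered in \cite{ZYGC} is $\vartheta_O=\pi/2$, $\omega_c^2/E^2=16$, $\xi=0.09$. The plasma then lowers the critical value of $K/E^2$ by about $16m^2$, and the band is narrower than $0.1m^2$.

\subsection{Shallow disks and the critical frequency}

We now consider
\begin{equation}
\omega_p^2=\omega_c^2\,\frac{m^2}{\rho^2}\Big(\frac rm\Big)^{s}g(\vartheta),\qquad s=2-h,\qquad 0<h<2,
\label{disk}
\end{equation}
with $g\ge0$ smooth on the sphere. The density falls as $r^{-h}$, and it is separable only if $g$ is constant. As in \cite{BGM}, we write $\chi=\omega_c^2/E^2$.

The reflection rule needs to be checked only where $N\ge Z$, and this yields a further bound. For $Z=U-cr^s$ with constant $c$,
\begin{equation}
N\ge Z\quad\Rightarrow\quad W\le cr^s\quad\Rightarrow\quad\partial_rN=U'-\frac{sW}{r}\ge Z' .
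\label{prod}
\end{equation}
Suppose that $(U/r^s)'>0$ for $r\ge r_O$. Repeating the proof of Theorem~\ref{th1}(ii) with a regular value $c$ of $U/r^s$, we find that every dark ray satisfies
\begin{equation}
K+W_O\le r_O^s\inf_{r_h<r\le r_O}\frac{U}{r^s}.
\label{prodbound}
\end{equation}

For an observer on the axis $\vartheta=0$, all rays have $L=0$. If $g(0)>0$, Eq.~\eqref{prodbound} leaves no dark ray when $\chi$ exceeds
\begin{equation}
\chi_{cri}=\frac{1}{g(0)}\,\min_r\frac{A^2}{m^hr^s\Delta}.
\end{equation}
For $\chi<\chi_{cri}$, the ray along the axis has $\dot x^2=U-W>0$ throughout and is dark. So $\chi_{cri}$ is the exact ratio at which the shadow disappears. It does not depend on the density away from the axis.

\section{The shadow seen through an empty funnel}
\label{s5}

\subsection{The radius of the shadow}

We keep the plasma \eqref{disk} and the observer on the axis, and now let
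\begin{equation}
g(\vartheta)=\vartheta^2+O(\vartheta^4),
\end{equation}
as for $g=\sin^2\vartheta$. A ray that the standard observer sees at an angle $\Theta$ from the direction of the black hole has impact parameter $b=\sqrt K/E=(A/\sqrt\Delta)_O\sin\Theta$. The vacuum shadow is $b<b_0$, with $b_0^2=\min A^2/\Delta$.

We assume that $R_\Sigma$, $R_M$ and $R_B$ are smooth functions of $1/r$ on $r_h\le r\le\infty$, with $A$ and $R_B$ positive. We also assume that
\begin{equation}
G(r)=\frac{A^2}{\Delta}\Big(\frac mr\Big)^{s/2}
\end{equation}
attains its minimum $G_*$ at a radius $r_*$ beyond which $G'>0$. This holds for every Kerr-Newman black hole. Indeed, with $r_\pm$ the horizon radii,
\[
\frac{d\ln G}{d\ln r}=\frac{4r^2}{r^2+a^2}-\frac s2-\frac{r}{r-r_+}-\frac{r}{r-r_-}
\]
increases strictly from $-\infty$ to $2-s/2$. Finally, we fix $r_1$ such that $(A^2/\Delta r^s)'>0$ for $r\ge r_1$. Then $r_1>r_*$.

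\begin{theorem}\label{th2}
Let $r_O\ge r_1$.

(i) For every $\chi>0$, the shadow contains a disk of radius strictly greater than $b_0$.

(ii) With $\mathrm J_\nu$ and $\mathrm Y_\nu$ the Bessel functions of order $\nu=1/h$, define
\begin{equation}
b_*^2=\frac{2\,G_*\,(r_O/m)^{s/2}}{\pi z_O\,[\mathrm J_\nu^2(z_O)+\mathrm Y_\nu^2(z_O)]},\qquad
z_O=\frac{2\sqrt\chi}{h}\Big(\frac m{r_O}\Big)^{h/2}.
\label{bstar}
\end{equation}
For each $\epsilon\in(0,1)$ there is a $\chi_0$, independent of $r_O$, with the following property. If $\chi\ge\chi_0$, every inward ray with $b\le(1-\epsilon)b_*$ is dark, and every dark ray is inward and has $b<(1+\epsilon)b_*$.
\end{theorem}

Two limits follow from the standard asymptotics of the Bessel functions \cite{DLMF}. At fixed $r_O$ we have $z_O\to\infty$, and the angular radius tends to a finite value,
\begin{equation}
\sin^2\Theta_*=\frac{G_*}{G(r_O)} .
\end{equation}
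Because the theorem is uniform in $r_O$, we may also let $r_O\to\infty$ first. Then $z_O\to0$ and
\begin{equation}
b_*^2=\frac{\pi\,h^{1-2/h}}{\Gamma(1/h)^2}\;G_*\;\chi^{(2-h)/2h}.
\label{far}
\end{equation}
Since $\chi$ is proportional to the square of the wavelength $\lambda$, the radius grows as $\lambda^{(2-h)/2h}$. For the Schwarzschild metric, $r_*=2m(4+h)/(2+h)$. Eq.~\eqref{far} then gives $b_*\simeq6.91\,m\,\chi^{1/4}$ for $h=1$ and $b_*\simeq5.53\,m\,\chi^{1/12}$ for $h=3/2$.

The last case has the same radial dependence as profile 2 of \cite{BGM}, whose shadow shrinks and disappears as $\chi$ grows. The reason for the opposite behavior is that the refractive index is now greatest on the axis. The funnel acts as a waveguide that leads rays to the horizon.

\subsection{Derivation}

We set $m=E=1$ and treat $\vartheta$ as a signed angle in the meridian plane. Then
\[
U=\frac{A^2}{\Delta},\qquad T=a^2\sin^2\vartheta,\qquad W=\Omega^2g,\qquad \Omega=\sqrt\chi\,r^{s/2},
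\]
and $J=b^2$ at the observer.

For part (i), inward rays with $b<b_0$ are dark by \eqref{shallow}. Take $Z=U-b_0^2$, so that $\dot x^2-Z=b_0^2-J$. The inward ray with $b=b_0$ leaves the axis at once, and so $\dot J=sW\dot r/r<0$ for small $\tau>0$. Hence it soon has $\dot x<0$ and $\dot x^2>Z$. By continuity the same is true for nearby values of $b$, and the capture rule applies.

For part (ii) we follow the action of the oscillations across the funnel,
\begin{equation}
I=J/\Omega,\qquad\text{in terms of which}\qquad
\dot r^2=\frac{A^2}{R_B^2}\Big(1-\frac{\sqrt\chi\,I}{G(r)}\Big).
\label{rdot}
\end{equation}
The ray $b=0$ is dark, so we assume $b>0$. Below, the positive constants $c$, $C$ and all error terms are uniform in $\chi$, $r_O$ and $b$, for large $\chi$.

\emph{1. Dark rays stay in the funnel.} At a point with $\dot x=0$ and $r\ge r_1$ we have $W\le U$, and hence $\partial_rN\ge U'-sU/r>0$. So a ray with $\dot x\ge0$ at some $r\ge r_1$ never turns back. In particular, dark rays are inward.

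Fix $C_1$ greater than both $2G_*r_h^{-s/2}$ and the maximum of $U/r^s$ on $[r_*,r_1]$. We call a ray \emph{confined} up to a given instant if $J<C_1r^s$ until then. The function $Z=U-C_1r^s$ has exactly one zero in $[r_*,\infty)$, and this zero is simple. If $J\ge C_1r^s$ at a point with $r\ge r_*$, then $0\le\dot x^2\le Z$ there. By \eqref{prod} and the reflection rule, such a ray is not dark. Thus a dark ray is confined until it first reaches $r_*$.

On a confined ray $\chi g<C_1$. Since the ray starts on the axis, $\vartheta^2=O(1/\chi)$ by continuity. We also fix $r_2\ge r_1$ such that $C_1r^s\le U/2$ for $r\ge r_2$. A confined inward ray has $\dot r\le-cr^2$ until the first instant $\tau_2\ge0$ at which $r\le r_2$.

\emph{2. The action is nearly conserved.} On a confined ray,
\[
W=\Omega^2\vartheta^2[1+O(1/\chi)],\qquad \vartheta\,\partial_\vartheta W=2W[1+O(1/\chi)],
\]
while $T$ and $\vartheta\,\partial_\vartheta T$ are $O(W/\chi)$. Eqs.~\eqref{eom} give
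\begin{equation}
\frac{d}{d\tau}(\vartheta\dot\vartheta)=J-2W+O(J/\chi),\qquad |\vartheta\dot\vartheta|\le CJ/\Omega .
\label{vir}
\end{equation}
Let $\mu=\dot\Omega/\Omega=s\dot r/2r$, so that $\dot J=2\mu W$, and define $\Lambda=\ln I+\mu\vartheta\dot\vartheta/J$. By \eqref{vir} the leading terms of $\dot\Lambda$ cancel, and
\begin{equation}
\dot\Lambda=\frac{\vartheta\dot\vartheta}{J}\Big(\dot\mu-\mu\frac{\dot J}{J}\Big)+O(|\mu|/\chi).
\end{equation}
We have $|\dot r|\le Cr^2$ by \eqref{rdot}. We also have $|\ddot r|\le Cr^3$, because
\[
2\ddot r=(A^2/R_B^2)'-(\Delta/R_B^2)'J-\frac{s\Delta W}{rR_B^2},\qquad W\le J<C_1r^s .
\]
Hence $|\mu|\le Cr$, $|\dot\mu|\le Cr^2$ and $|\dot J/J|\le2|\mu|$. With $z=2\Omega/hr=(2/h)\sqrt\chi\,r^{-h/2}$, we obtain
\begin{equation}
|\Lambda-\ln I|\le C/z,\qquad |\dot\Lambda|\le Cr^2/\Omega .
\end{equation}
This has two consequences for a confined ray.

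(a) On a stretch that starts at $z=z_i$ and has $\dot r\le-cr^2$, $\ln I$ changes by $O(1/z_i)$. Indeed, $\int r^2d\tau/\Omega\le C\int|dr|/\Omega\le C/z_i$.

(b) On a stretch of bounded duration in $r\le r_2$, $\ln I$ changes by $O(\chi^{-1/2})$.

\emph{3. Entry into the funnel.} We claim that an inward ray confined up to $\tau_2$ satisfies
\begin{equation}
\sqrt\chi\,I(\tau_2)=G_*\,\frac{b^2}{b_*^2}\,[1+o(1)],\qquad\chi\to\infty .
\label{entry}
\end{equation}
It suffices to prove this along sequences on which $z_O$ converges in $[0,\infty]$. Write $M^2=\mathrm J_\nu^2(z_O)+\mathrm Y_\nu^2(z_O)$. If $z_O\to\infty$, then $\pi z_OM^2/2\to1$. Since $\sqrt\chi\,I=b^2r_O^{-s/2}$ at the observer, the claim follows from (a).

If $z_O$ has a finite limit, fix a larger number $\zeta$ and consider the zone $z\le\zeta$, in which $r\to\infty$ uniformly. Put
\[
y=\chi^{1/h}/r,\qquad \psi=\chi^{1/h}\vartheta/b,\qquad \eta=\dot\vartheta/b,
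\]
so that $z=(2/h)y^{h/2}$. In this zone $d(1/r)/d\tau=1+o(1)$, and therefore
\begin{equation}
\frac{d\psi}{dy}=[1+o(1)]\,\eta,\qquad \frac{d\eta}{dy}=-[1+o(1)]\,y^{h-2}\psi,\qquad \psi(y_O)=0,\quad\eta(y_O)=1 .
\end{equation}
Let $(\psi_0,\eta_0)$ solve this system without the $o(1)$ terms, and let $\delta(y)$ be the maximum of $|\eta-\eta_0|$ on $[y_O,y]$. Since $J$ decreases inward, $|\eta|\le1$. Thus $|\psi-\psi_0|\le y[\delta+o(1)]$ and
\[
\delta(y)\le\int_{y_O}^y\tilde y^{\,h-1}[\delta(\tilde y)+o(1)]\,d\tilde y .
\]
The weight is integrable at zero, so Gronwall's inequality gives $\delta=o(1)$, even if $y_O\to0$. Using the Wronskian $2/\pi z$ of the Bessel functions,
\begin{equation}
\psi_0=\frac\pi h\sqrt{y\,y_O}\,\big[\mathrm J_\nu(z_O)\mathrm Y_\nu(z)-\mathrm Y_\nu(z_O)\mathrm J_\nu(z)\big].
\end{equation}
The product $y_OM^2$ stays between positive constants, since $M^2\sim(\Gamma(\nu)/\pi)^2(2/z_O)^{2\nu}$ as $z_O\to0$. The large-argument forms of $\mathrm J_\nu$ and $\mathrm Y_\nu$ now give, at $z=\zeta$,
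\begin{equation}
I=\frac{b^2(\eta^2+y^{h-2}\psi^2)}{\chi^{1/h}y^{h/2-1}}\,[1+o(1)]
=\frac{\pi b^2M^2}{h\,r_O}\,[1+O(1/\zeta)+o(1)].
\end{equation}
By \eqref{bstar}, $\sqrt\chi\,\pi M^2/hr_O=G_*/b_*^2$. By (a), the same estimate for $I$ holds from $z=\zeta$ up to $\tau_2$. Letting $\chi\to\infty$ and then $\zeta\to\infty$ proves \eqref{entry}.

These estimates also show that inward rays with $b\le b_*$ are confined up to $\tau_2$. Consider such a ray for as long as it is confined. In the zone $z\le\zeta$, if it occurs, $J/r^s\le b_*^2/r^s=O(\chi^{1/2-1/h})$, which tends to zero. On the remaining part, $\sqrt\chi\,I\le\frac32G_*$ for large $\zeta$ and $\chi$, and so $J\le\frac32G_*r^{s/2}\le\frac34C_1r^s$. The value $J=C_1r^s$ is therefore never reached.

\emph{4. Capture.} Take an inward ray with $b\le(1-\epsilon)b_*$. By \eqref{entry}, $\sqrt\chi\,I(\tau_2)\le(1-\epsilon)G_*$ for large $\chi$. While $\sqrt\chi\,I\le(1-\epsilon/2)G_*$, the ray is confined, and \eqref{rdot} gives $\dot r\le-c\sqrt\epsilon\,r^2$. By (a), $\ln I$ changes by $O(\chi^{-1/2})$ at fixed $\epsilon$. The inequality thus persists down to the horizon, and the ray is dark.

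\emph{5. Reflection.} Suppose that a ray with $b\ge(1+\epsilon)b_*$ is dark. By step 1 it is confined until it reaches $r_*$, and it stays in $r\le r_2$ after $\tau_2$. By \eqref{entry}, $\sqrt\chi\,I(\tau_2)\ge(1+2\epsilon)G_*$ for large $\chi$.

Let $[\tau_2,\tau_3)$ be the maximal interval on which $\sqrt\chi\,I>(1+\epsilon)G_*$. There \eqref{rdot} gives $G(r)>(1+\epsilon)G_*$. So $r$ lies in a fixed compact subinterval of $(r_*,r_2]$, on which $G'$ has a positive lower bound. Put $D=dr/dx$, so that $2\ddot x=D(U'-sW/r)$. We eliminate $W$ with \eqref{vir}, and use $J\le U$ and $U'-sU/2r=r^{s/2}G'$. This gives
\begin{equation}
\frac{d}{d\tau}\Big(\dot x-\frac{sD}{4r}\,\vartheta\dot\vartheta\Big)\ge\frac D2\,r^{s/2}G'-O(\chi^{-1/2})\ge c>0,
\end{equation}
with constants that depend on $\epsilon$. The quantity in parentheses is bounded, so $\tau_3-\tau_2$ is bounded independently of $\chi$. By (b), we still have $\sqrt\chi\,I>(1+\epsilon)G_*$ at $\tau_3$ when $\chi$ is large. This contradicts the maximality of the interval and completes the proof of Theorem~\ref{th2}. $\square$

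\section{Aberration in non-separable plasma environments}
\label{s6}

Theorems~\ref{th1} and \ref{th2} are statements about rays, so they apply to every observer at $(r_O,\vartheta_O)$. Let the observer move with velocity $\vec v$ relative to the standard one, and put $\gamma=(1-v^2)^{-1/2}$. We use the tetrad obtained by a pure boost, which differs from that of \cite{Gren,BGM} by a rotation. Light of observed frequency $\omega>\omega_p$ arriving from the unit direction $\vec n$ has wave number $k=(\omega^2-\omega_p^2)^{1/2}$. The Lorentz transformation gives
\begin{equation}
\alpha=\gamma\,(\omega-k\,\vec v\cdot\vec n),\qquad
\vec\beta=k\vec n+\Big(\frac{\gamma^2}{1+\gamma}\,k\,\vec v\cdot\vec n-\gamma\omega\Big)\vec v .
\label{boost}
\end{equation}
At fixed $\omega$, the constant $E$ varies across the sky, and so does $\chi$. This is harmless, because the criteria are applied ray by ray.

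The enclosure for a moving observer is constructed as follows.
\begin{enumerate}
\item Choose the metric, the plasma, the position and velocity of the observer, and the observed frequency $\omega$.
\item Compute $f_\pm$ from Eq.~\eqref{fpm}.
\item For each direction $\vec n$, obtain $\beta_3$, $E$, $L$ and $K$ from Eqs.~\eqref{boost} and \eqref{sky}.
\item Compute $\kappa[f_\pm]$ from Eq.~\eqref{kappa}, a minimization in one variable.
\item The direction is dark if $\beta_3>0$ and $K<\kappa[f_-]$. Provided that \eqref{out} holds, it is bright if $\beta_3\le0$ or $K>\kappa[f_+]$.
\end{enumerate}
No ray has to be integrated. For the funnel of Sec.~\ref{s5}, the low-frequency edge on the moving observer's sky is $K=E^2b_*^2$, with $b_*$ evaluated at $\chi=\omega_c^2/E^2$.

\section{Final remarks}
\label{s7}

We have extended the analytical description of black hole shadows with plasma and aberration from the separable profiles \eqref{sep} to all stationary and axially symmetric ones, at any density. The shadow lies between two separable shadows, and their separation is bounded by the failure of separability through Eq.~\eqref{gap}. The same argument covers non-separable metrics and toroidal magnetic fields.

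Separable models can give the wrong sign for the effect of the plasma. A density steeper than $r^{-2}$ always shrinks the shadow of a distant observer. A shallower disk seen along its empty funnel enlarges it, with the long-wavelength radius \eqref{bstar}.

For a general non-separable plasma our result is an enclosure and not an exact contour. It says nothing about the structure inside the band, and the band can be wide for shallow disks seen from far away. Eq.~\eqref{bstar} is exact only asymptotically in $\chi$, and we have not estimated the rate of convergence. As in \cite{BGM}, we have used geometrical optics and neglected absorption and scattering, which matter for real sources at long wavelengths. Poloidal magnetic fields, and plasmas that depend on $t$ or $\varphi$, are not covered by the present argument.

\end{document}
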